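# Classification of the decompositions of the BKP and CKP equations, and the absence of superposition laws for CKP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all decompositions of the potential BKP and CKP equations into two compatible scalar evolution equations. No bound on the order is assumed, and the flows may be non-polynomial and depend explicitly on $x,y,t$. Up to point symmetries, BKP has exactly six types of decomposition and CKP has exactly four. In the one-parameter family of equations joining them, no other member has a decomposition of order greater than one. We also prove that CKP admits no pointwise superposition, linear or nonlinear, of independent scalar evolutionary flows. This settles a question left open by Hao and Lou.

**Key words:** decomposition solution, Bäcklund transformation, dressing operator, superposition

## I. Introduction

Many exact solutions of nonlinear equations in 2+1 dimensions come from equations in fewer variables, through symmetry constraints [1,2], Darboux transformations [3,4] or formal variable separation [5]. The last method replaces the equation by a pair
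$$w_y=F(x,y,t,w,w_1,\dots,w_m),\qquad w_t=G(x,y,t,w,w_1,\dots),\tag{1}$$
where $w_j=\partial_x^jw$.

Hao and Lou applied it to the B-type and C-type Kadomtsev–Petviashvili equations (BKP and CKP) [6]. In [7] they solved the determining equations for autonomous BKP decompositions with $m\le3$, and found six families and some linear superpositions. Multi-component versions appear in [8], and the KP equation is treated in [9]. Alexandrov showed that KdV solves the whole BKP hierarchy [10]. In [11], Hao and Lou allowed explicit dependence on $x,y,t$ and obtained variable coefficient decompositions and Bäcklund transformations (BTs) for both BKP and CKP.

Completeness of these lists has not been proved. The exclusion of $m>3$ is asserted without an argument in [7,11], the CKP calculation is omitted in [11], and the case list there lacks one BKP type. Moreover, [11] reports an unsuccessful search for a linear superposition for CKP. We resolve these points for the whole family
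$$\mathcal E[w]\equiv w_{xt}-5w_{yy}+\partial_xN[w]=0,\tag{2}$$
$$N[w]=w_5+15w_1w_3+15w_1^3+\tfrac{15}{2}\epsilon w_2^2-15w_1w_y-5w_{xxy}.$$
The value $\epsilon=0$ gives potential BKP. The value $\epsilon=\frac32$ gives potential CKP, with the time of [11] divided by 9.

All functions are analytic and all statements are local, near a generic point. Let $D$ be the total $x$-derivative, and let $D_y,D_t$ be the total derivatives computed from (1). A *decomposition* is a pair $(F,G)$ satisfying the identities
$$D_tF=D_yG,\qquad DG=5D_yF-DN,\tag{3}$$
with $w_y$ replaced by $F$ in $N$. Its *order* is the order $m$ of $F$.

For every $\epsilon$, equation (2) is preserved by the transformations
$$w=\alpha\,\hat w\big(\alpha(x+\beta),\ \alpha^3y+\eta,\ T\big)+\tfrac13\beta_yx+\gamma,\tag{4}$$
where $\alpha\neq0$, $\eta$ and $T$ depend on $t$, and $\beta,\gamma$ depend on $y,t$, with
$$T'=\alpha^5,\qquad \beta_y=\frac{\alpha'}{5\alpha}y+\frac{\eta'}{15\alpha^3},\qquad 15\gamma_y=\beta_t-5\beta_y^2+5\beta\beta_{yy}.$$
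They contain four arbitrary functions of $t$ and are of the kind familiar for KP [12]. Decompositions related by (4) are called *equivalent*.

The proofs combine two standard tools: comparison of orders in linearized equations [13], and dressing operators [14]. The key step is that, when $F_{w_3}=1$, the function $F_{w_2}$ obeys the Riccati form of the Lax equation. This replaces the determining equations.

Sections II and III state the results for BKP and CKP, and Section IV concludes. The proofs are in the Appendix.

## II. The decompositions and Bäcklund transformation of the potential BKP equation

The normal forms use the commuting potential KdV flows
$$K_\lambda=w_3+\lambda w_1^2,\qquad L_\lambda=w_5+\tfrac{10}3\lambda w_1w_3+\tfrac53\lambda w_2^2+\tfrac{10}9\lambda^2w_1^3,$$
and, with $q=\sqrt{w_1}$, the Svinolupov–Sokolov flows
$$S_\sigma=w_3-\frac{3w_2^2}{4w_1}+\sigma w_1^2=2qq_2-q_1^2+\sigma q^4,$$
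$$M_\sigma=2qq_4-2q_1q_3+q_2^2+\tfrac{20}3\sigma q^3q_2+\tfrac{10}3\sigma q^2q_1^2+\tfrac{10}9\sigma^2q^6 .$$
The last two induce the third and fifth order modified KdV flows of $q$, and hence commute.

Given a function $v(x,y,t)$, put $p=w-v$ and
$$Q=p_2-\frac{\epsilon p_1^2}{2p}+\tfrac32pp_1+\tfrac14p^3+3v_1p,$$
$$F=v_y+DQ,\qquad G=v_t+5D_yQ-N[w]+N[v].\tag{5}$$
We use the following known result [11, Theorems 2 and 7]: *if $\epsilon\in\{0,\frac32\}$ and $v$ solves (2), then (5) is a decomposition.* It expresses the Darboux transformations $w=v+2(\ln\psi)_x$ and $w=v+(\ln\int\psi^2dx)_x$ of BKP and CKP [3,4]. The $t$-equation has been rewritten here. By (3) the two versions can differ only by a function of $y,t$, and this vanishes because all terms of $G-v_t$ have positive degree in $p$.

**Theorem 1.** *Every decomposition of the potential BKP equation is equivalent to one of exactly one of the following types, and each of these is a decomposition.*

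- (B1) $F=0$, $G=-w_5-15w_1w_3-15w_1^3$.
- (B2) $F=-\frac12K_3$, $G=-\frac94L_3$.
- (B3) $F=K_{3/2}$, $G=9L_{3/2}$.
- (B4) $F=v_y+K_3[w-v]$, $G=v_t+9L_3[w-v]$, *where* $v_y=K_3[v]$ *and* $v_t=9L_3[v]$.
- (B5) $F=S_{3/2}$, $G=9M_{3/2}$.
- (B6) *The BT (5), where $v$ solves the potential BKP equation.*

These normal forms occur in [7,8,11]. What is new is that there are no others, in any order. Type (B3) is the one missing from the case list in the Appendix of [11], although it appears in Corollary 1 of that paper and in [7].

The theorem also shows that variable coefficients give nothing new: the arbitrary functions of $t$ in [11] can always be removed. For example, applying (4) to (B1) and writing $b=\beta_y$ gives
$$w_y=bw_x+\tfrac13b_yx+\gamma_y-\tfrac13b^2,$$
which is the $y$-equation of Theorem 5 of [11].

## III. The decompositions, Bäcklund transformation and superposition problem of the potential CKP equation

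**Theorem 2.** *Every decomposition of the potential CKP equation is equivalent to one of exactly one of the following types, and each of these is a decomposition.*

- (C1) $F=0$, $G=-w_5-15w_1w_3-15w_1^3-\frac{45}4w_2^2$.
- (C2) $F=\frac14K_6$, $G=\frac9{16}L_6$.
- (C3) $F=S_3$, $G=9M_3$.
- (C4) *The BT (5), where $v$ solves the potential CKP equation.*

Hao and Lou suggested that decompositions reflect integrability [11]. Within the family (2) this can be made exact.

**Theorem 3.** *If $\epsilon\notin\{0,\frac32\}$, every decomposition of (2) is equivalent to the one with $F=0$, $G=-N$. Thus (2) has a decomposition of order greater than one if and only if it is BKP or CKP, and the order is then three.*

Ferapontov and Moro singled out the same two equations by deforming all one-component hydrodynamic reductions [15]. Theorem 3 shows that a single exact decomposition is enough.

We turn to superposition. Let $n\ge2$, and let each of $p^{(1)},\dots,p^{(n)}$ satisfy its own compatible pair of evolution equations of the form (1), of any order. These functions need not solve (2). A *superposition law* is a function
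$$w=\Phi(x,y,t,p^{(1)},\dots,p^{(n)}),$$
depending on every $p^{(i)}$, which satisfies (2) identically by virtue of these systems. For BKP, type (B4) gives the law $w=v+p$.

**Theorem 4.** *If $\epsilon\ne0$, equation (2) has no superposition law. In particular, the potential CKP equation has none, linear or nonlinear.*

So the linear superposition sought in [11] does not exist, and it cannot be obtained by admitting other flows or nonlinear combinations.

## IV. Conclusions

The scalar decomposition problem for BKP and CKP is now solved in all orders. There are six types for BKP and four for CKP, and their variable coefficient versions are images under point symmetries. Decompositions of order greater than one characterize these two equations within the family (2). Superposition laws distinguish them further, since only BKP has one.

The results concern local scalar flows. They do not cover coupled multi-component decompositions [8], or superposition formulas containing derivatives or integrals of the components.

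## Appendix

Put $u=w_1$. Numerical subscripts on $w,u,v,p,q,s$ denote $x$-derivatives. We write $f\sim g$ if $f-g$ is a total $x$-derivative. A function killed by $D$ depends only on $y,t$, and a total derivative is affine in the highest derivative it contains. By (3), $D_yF\sim0$, and $F$ determines $G$ up to a function of $y,t$.

### 1. The order of $F$

Let $f_*=\sum_jf_{w_j}D^j$, $A=F_*=\sum_j a_jD^j$ and $B=G_*$. A subscript $x$, $y$ or $t$ on an operator means total differentiation of its coefficients. Linearizing (3) gives
$$A_t-B_y+[A,B]=0,\tag{A1}$$
$$B=5D^{-1}(A^2+A_y)+(5D^2+15u)A-P,\tag{A2}$$
where $P=D^5+15uD^3+15\epsilon u_1D^2+15(u_2+3u^2-w_y)D$. Since $[A,D^{-1}]=D^{-1}A_xD^{-1}$, these combine into
$$5D^{-1}A_xD^{-1}(A^2+A_y)+5D^{-1}[A,A_y]+5[A,D^2]A+15[A,u]A-[A,P]=B_y-A_t.\tag{A3}$$

**Lemma 1.** *The function $F$ has one of the following forms, where $b,h,a_2,c$ depend only on $y,t$:*

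1. $F=bw_1+\frac13b_yx+h$;
2. $F=aw_3+a_2w_2+\mu w_1^2+cw_1+f(x,y,t,w)$, *with* $a=\frac{\epsilon-1}2\ne0,1$ *and* $\mu=\frac{9a}{2(1-a)}$;
3. $F=w_3+f(x,y,t,w,w_1,w_2)$.

*Proof.* Let $d$ be the order of $A_x$. We use $[A,D^k]=-kA_xD^{k-1}-\binom k2A_{xx}D^{k-2}-\cdots$.

Suppose $m\le2$. Then $B=-D^5+5a_2D^4+\cdots$. If $d\ge1$, the leading term $5(Da_d)D^{d+4}$ of (A3) cannot cancel. So $a_1,a_2$ depend only on $y,t$. Equality of the mixed derivatives of $F$ then gives $a_0=a_0(x,y,t,w)$.

The coefficient of $D^4$ in (A3) reads $Da_0-6a_2u_1=a_{2y}$. Hence $a_2=0$ and $Da_0=0$. The coefficient of $D^3$ in (A1) now reads $3(DF-a_1u_1)=a_{1y}$, which gives form 1.

Suppose $m\ge3$, put $a=a_m$, and exclude the case $m=3$, $a\equiv1$, which is form 3. If $d\geq2$, the leading coefficient of (A3), at $D^{d+2m-2}$, is $5a^2Da_d$ for $m\ge4$ and $5(a-1)^2Da_d$ for $m=3$. It is nonzero, so $d\le1$. The coefficient of $D^{2m-1}$ then gives
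$$a^2Da_1+3ma^2u_1=2aa_y\quad(m\ge4),$$
$$(a-1)^2Da_1+9a(a-1)u_1=(2a+1)a_y\quad(m=3).$$
Thus $a_1-2\mu u$ depends only on $x,y,t$, where $\mu=-\frac{3m}2$ for $m\geq 4$ and $\mu=\frac{9a}{2(1-a)}$ for $m=3$. As before, $a_0=a_0(x,y,t,w)$.

Now collect the terms $u_2D^{2m-2}$ in (A3). There are none on the right, because the two highest coefficients of $B$ depend only on $y,t$. For $m\ge4$ only the first and fourth terms on the left contribute, giving
$$-10\mu a^2+15\binom m2a^2=15\binom{m+1}2a^2\ne0 .$$
So $m\ge4$ is impossible. For $m=3$ the first, third, fourth and fifth terms give
$$-10\mu a^2-10\mu a+45a^2+(20\mu-45a-45\epsilon a)=45a(2a+1-\epsilon).$$
Hence $a=(\epsilon-1)/2$. Then $a_y=0$, so $a_1-2\mu u$ depends only on $y,t$. This is form 2. ∎

**Lemma 2.** *Let $F=aw_3+a_2w_2+\mu w_1^2+cw_1+f(x,y,t,w)$, where $a,\mu$ are nonzero constants and $a_2,c$ depend on $y,t$. If $D_yF\sim0$, then $a_2=f_w=f_{xx}=0$.*

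*Proof.* We have $D_yF\sim(f_w-2\mu w_2)F+f_y$. The term $-2\mu a_2w_2^2$ forces $a_2=0$. Integration by parts then gives
$$D_yF\sim\tfrac a2f_{www}w_1^3+\left(3\mu f_w+\tfrac32af_{wwx}\right)w_1^2+(\text{terms affine in }w_1).$$
So $f_{www}=0$ and $2\mu f_w+af_{wwx}=0$. The $w$-derivative of the second equation gives $f_{ww}=0$, and hence $f_w=0$. Finally $D_yF\sim-2\mu f_{xx}w$, so $f_{xx}=0$. ∎

### 2. The autonomous flows

Give $w_j,p_j,q_j$ weight $j+1$, give functions of $x,y,t$ weight zero, and write $[F,G]=F_*(G)-G_*(F)$.

For $F_0=aw_3+\mu w_1^2$ one has
$$D_yF_0=D\left(aD^2F_0+2a\mu w_1w_3-a\mu w_2^2+\tfrac43\mu^2w_1^3\right).$$
The second equation of (3) is therefore solved by
$$G_0=(5a^2+5a-1)w_5+[10\mu(2a+1)+15(a-1)]w_1w_3+\left[5\mu(a+2)-\tfrac{15}2\epsilon\right]w_2^2+\left[\tfrac{20}3\mu^2+15\mu-15\right]w_1^3 .$$
If $\epsilon=0$, $a=1$ and $\mu\in\{\frac32,3\}$, then $G_0=9L_\mu$. If $\epsilon=2a+1$ and $\mu=\frac{9a}{2(1-a)}$, then
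$$G_0=(5a^2+5a-1)L_{\mu/a}-\frac{15(2a+1)(4a-1)}{2(1-a)^2}\,w_1^3.\tag{A4}$$

For $F_0=S_\sigma$ with $\sigma=\epsilon+\frac32$, put $H_0=q_2+\frac23\sigma q^3$. Then $q_y=DH_0$ and $D_yF_0=D(D^2F_0+3H_0^2-6q_1DH_0)$. This gives
$$G_0=9M_\sigma-\tfrac53\epsilon(2\epsilon-3)w_1^3.\tag{A5}$$

In both cases $[F_0,w_1^3]$ contains the term $18F_{0,w_3}w_1w_2w_3$. So $[F_0,G_0]=0$ exactly when the last term of (A4) or (A5) vanishes. This shows that (B2), (B3), (B5), (C2) and (C3) are decompositions. For $F=0$ the claim is immediate. For (B4) it follows from the identity, valid when $\epsilon=0$,
$$\mathcal E[p+v]=\mathcal E[p]+\mathcal E[v]+15\,\partial_x\{p_1(K_3[v]-v_y)+v_1(K_3[p]-p_y)\}.\tag{A6}$$

### 3. Removal of variable coefficients

For arbitrary $\beta(y,t)$ and $\gamma(y,t)$, put
$$w=\tilde w(X,y,t)+\tfrac13bx+\gamma,\qquad X=x+\beta,\qquad b=\beta_y.\tag{A7}$$
With $\ell=\frac13b_yx+\gamma_y$ we have $w_y=\tilde w_y+b\tilde w_1+\ell$ and
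$$N[w]=N[\tilde w]-5b\tilde w_y-(15\tilde w_1+5b)\ell+\tfrac59b^3 .$$
Hence $\mathcal E[w]=\mathcal E[\tilde w]-\partial_X\Sigma$, where
$$\Sigma=\Sigma_0[\tilde w]-\tfrac13\theta_yX+\tfrac56b_{yy}X^2,$$
$$\Sigma_0[\tilde w]=15b\tilde w_y+5b_y(X\tilde w_1+\tilde w)-\theta\tilde w_1,\qquad \theta=\beta_t-5b^2+5b_y\beta-15\gamma_y .$$

If $b_{yy}=\theta=0$, the remaining term $\Sigma_0$ is removed by
$$\tilde w=\alpha\hat w(\alpha X,\alpha^3y+\eta,T),\qquad \alpha'=5b_y\alpha,\quad \eta'=15\alpha^3(b-yb_y),\quad T'=\alpha^5.\tag{A8}$$
The composition of (A7) and (A8) is (4), and $\mathcal E[w]=\alpha^7\mathcal E[\hat w]$. This proves that (4) preserves (2).

Let $F_0$ be zero or one of the flows of Part 2, and let $G_0$ commute with it. Homogeneity gives $F_{0*}(Xw_1+w)=XDF_0+4F_0$. So the compatibility condition for $\tilde w_y=F_0$ and $\tilde w_t=G_0+\Sigma_0+r(X,y,t)$ is
$$5b_{yy}(X\tilde w_1+\tilde w)-\theta_y\tilde w_1+r_y-F_{0*}(r)=0.\tag{A9}$$

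**Lemma 3.** *Let $(F_0,G_0)$ be one of the decompositions of Part 2 other than (B4), or $(0,-N)$. If (A7) turns $w_y=F$ into $\tilde w_y=F_0$, then $(F,G)$ is equivalent to $(F_0,G_0)$.*

*Proof.* We have $\tilde w_t=G_0+\Sigma+h(y,t)$. The coefficient of $\tilde w$ in (A9) gives $b_{yy}=0$, and the rest reads
$$\theta_y\left(\tfrac13F_{0,w_1}-\tilde w_1\right)-\tfrac13\theta_{yy}X+h_y=0 .$$
Hence $\theta_{yy}=h_y=0$, and $\theta_y=0$ unless $F_0=aw_3+\frac32w_1^2$. In that exceptional case the replacement
$$\beta\mapsto\beta+b_0y,\qquad\gamma\mapsto\gamma+\tfrac13b_0\beta+\tfrac16b_0^2y,\qquad b_0=b_0(t),\tag{A10}$$
preserves $\tilde w_y=F_0$ and changes $\theta_y$ by $b_0'-10b_yb_0$. So we can always arrange $\theta_y=0$.

Adding $\beta_0(t)$ to $\beta$ changes $\theta$ by $\beta_0'+5b_y\beta_0$. Adding $\gamma_0(t)$ to $\gamma$ changes $h$ by $5b_y\gamma_0-\gamma_0'$. Solving two linear ordinary differential equations gives $\theta=h=0$. Now apply (A8). ∎

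### 4. The Riccati equation

**Lemma 4.** *Let $w$ and the coefficients of differential operators $A=\partial^3-3\rho\partial^2+a_1\partial+a_0$ and $B$ be formal power series in $x,y,t$ about a point, where $\partial=\partial_x$. If (A1) and (A2) hold, then*
$$\rho_y=J_x,\qquad J=\rho_{xx}+3\rho\rho_x+\rho^3+3u\rho+\epsilon u_1.\tag{A11}$$
*If also $\epsilon=\rho=0$, then $\zeta=\frac13a_1-u$ satisfies*
$$\zeta_y=(\zeta_{xx}+3u\zeta)_x.\tag{A12}$$

*Proof.* There is an invertible operator $W=\omega_0+\omega_1\partial^{-1}+\cdots$ with $AW=W_y+W\partial^3$. Indeed, $\omega_{0,x}=\rho\omega_0$, and each further coefficient is found by a quadrature in $x$. Define $C$ by $BW=W_t+W(9\partial^5+C)$. Then (A1) becomes $C_y=[\partial^3,C]$.

Multiply (A2) by $\partial$ on the left and by $W$ on the right, and use
$$(A^2+A_y)W=W_{yy}+2W_y\partial^3+W\partial^6.$$
The result is that the symbol of $\partial WC$ equals $-\Lambda\sum_j\omega_jk^{-j}$, where
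$$\Lambda=(k+\partial)(9k^5+\partial_t)-5(k^3+\partial_y)^2+(k+\partial)\left[P(k+\partial)-\big(15u+5(k+\partial)^2\big)(k^3+\partial_y)\right].$$
Here $P(k+\partial)$ is $P$ with $D$ replaced by $k+\partial$. The terms in $k^6,k^5,k^4$ cancel, and
$$\Lambda=-15k^3\mathcal H+15k^2\Lambda_2+O(k),\qquad\mathcal H=\partial_y-\partial^3-3u\partial-\epsilon u_1 .$$
For $\epsilon=0$, one has $\Lambda_2(1)=u_2+3u^2-w_y=-\mathcal Hw$.

It follows that $C=c_2\partial^2+c_1\partial+\cdots$. The equation $C_y=[\partial^3,C]$ gives $c_{2,x}=c_{1,x}=0$. The coefficient of $k^3$ gives $15\mathcal H\omega_0=c_2\omega_0$. Dividing by $\omega_0$ and differentiating in $x$ yields (A11).

If $\epsilon=\rho=0$, take $\omega_0=1$. Then $c_2=0$ and $3\omega_{1,x}=-a_1$. The coefficient of $k^2$ gives $15\mathcal H(\omega_1+w)=c_1$. Since $(\omega_1+w)_x=-\zeta$, its $x$-derivative is (A12). ∎

A compatible pair (1) has a formal solution with any prescribed $x$-jet in its domain. So (A11) and (A12) hold as identities between differential functions.

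### 5. Proof of Theorems 1–3

We go through the three forms of Lemma 1.

***Case 1.*** Choose $\beta_y=b$ and $\gamma_y=h+\frac13b^2$ in (A7). Then $\tilde w_y=0$, and Lemma 3 applies.

***Case 2.*** By Lemma 2, $F=F_0+cw_1+ex+h$, where $F_0=aw_3+\mu w_1^2$ and $c,e,h$ depend on $y,t$. Then $G$ is a differential polynomial whose part of highest weight is $G_0$. The weight 9 part of the compatibility condition is $[F_0,G_0]=0$. By (A4),
$$(a,\mu,\epsilon)=\left(-\tfrac12,-\tfrac32,0\right)\quad\text{or}\quad\left(\tfrac14,\tfrac32,\tfrac32\right).$$

Substitution (A7) changes $c$ by $(\frac23\mu-1)b$ and $e$ by $-\frac13b_y$, and $\gamma$ can be chosen to remove $h$. So we may assume $c=h=0$ in the first case and $e=h=0$ in the second. We drop the tildes and write $x$ for $X$.

In the first case, $F=F_0+ex$ and
$$G=G_0+15e(xw_1-w)+15bF_0+5b_y(xw_1+w)-\theta w_1+r(x,y,t).$$
The weight 4 part of $D_yG-D_tF$ is $e(G_{0,w_1}-45F_0+30\mu w_1^2)$. Since $G_{0,w_1}=45F_0$, this equals $-45ew_1^2$. Hence $e=0$.

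In the second case, $F=F_0+cw_1$ and
$$G=G_0+(30c+15b)F_0-15cw_1^2+(\text{terms of weight at most }2).$$
The weight 7 part of the compatibility condition is $c[F_0,w_1^2]=6acw_2w_3=0$. Hence $c=0$.

Lemma 3 now gives (B2) and (C2).

***Case 3.*** Here $F=w_3+f$, and $\rho=-\frac13F_{w_2}$ satisfies (A11). We use the rule
$$\partial_{w_n}D^k=\sum_i\binom kiD^i\partial_{w_{n-k+i}}.$$
If $\rho$ has order at most $j\in\{1,2\}$, differentiating (A11) with respect to $w_{j+2}$ gives
$$3D\rho_{w_j}+6\rho\rho_{w_j}+\epsilon\,\delta_{j1}=0.\tag{A13}$$

*(a) $\rho$ has order 2.* By (A13), $h=1/(2\rho_{w_2})$ has order at most one and $Dh=2\rho h$. Differentiating in $w_2$ gives $h_{w_1}=1$. So $h=w_1+g(x,y,t,w)$, and
$$F=w_3-\frac{3(Dh)^2}{4h}+(\text{terms of order at most one}).$$
Integrating (A11) once gives
$$D_yh=D\Big(D^2h-\frac{3(Dh)^2}{4h}\Big)+3uDh+2\epsilon u_1h+\nu_0(y,t)h.\tag{A14}$$
The left side is $DF+g_wF+g_y$. After cancellation, the coefficient of $w_2^2$ is $-3g_w/(4h)$, so $g_w=0$.

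Write $g=-v_1$ and $p=w-v$, so that $h=p_1$. With $\sigma=\epsilon+\frac32$ and $\nu=\nu_0+(2\epsilon-3)v_2$, equation (A14) becomes
$$D\big(D_yp-S_\sigma[p]-3v_1p_1\big)=\nu p_1 .$$
Hence $\nu_x=0$. After adding a suitable function of $y,t$ to $v$, we have
$$D_yp=S_\sigma[p]+3v_1p_1+\nu p .$$

Put $q=\sqrt{p_1}$ and $H=q_2+\frac23\sigma q^3+v_1q$. Then
$$D_yq=DH+2v_1q_1+\tfrac12(v_2+\nu)q,\qquad F\sim-3q_1^2+\sigma q^4+3v_1q^2+\nu p .$$
Therefore
$$D_yF\sim6HD_yq+3v_{1y}q^2+\nu D_yp+\nu_yp\sim-3(3v_2+2\nu)q_1^2+3\sigma\nu q^4+e(x,y,t)p$$
for some function $e$. All three coefficients must vanish.

These integrations by parts show that $G$ is a polynomial in $p,q,q_1,\dots$ whose part of highest weight is (A5). So $\epsilon\in\{0,\frac32\}$. Then $\sigma\ne0$, which gives $\nu=v_2=0$. Thus $v=\frac13bx+\gamma$, and (A7) turns the $y$-equation into $\tilde w_y=S_\sigma$. Lemma 3 gives (B5) and (C3).

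*(b) $\rho$ has order 1.* By (A13), $p=1/(2\rho_{w_1})$ has order zero and
$$\rho=\frac{Dp}{2p}-\frac\epsilon3p .$$
Differentiating in $w_1$ gives $p_w=1$, so $p=w-v(x,y,t)$.

Suppose $\epsilon=0$. Then (A14) holds with $p$ in place of $h$, so $F\sim3p_1^2+(\nu_0-3v_2)p$. It follows that
$$D_yF\sim\frac{9p_1p_2^2}{p}+(\text{terms affine in }p_2),$$
which is not a total derivative. Hence $\epsilon\ne0$.

Put $Y=\frac3\epsilon\big(\frac{D_yp}{2p}-J\big)$ and $\nabla=D-\frac{2\epsilon}3p$. By (A11), $DY=D_yp$, and so $\nabla Y=2pJ$. Since $\nabla(p\phi)=p(D+2\rho)\phi$ for any $\phi$, the function $Z=Y-p(2D\rho+\rho^2+3u)$ satisfies
$$\nabla Z=(2\epsilon-3)\,p\,(p_2+v_2).$$
This forces $Z=(2\epsilon-3)pp_1+Z_0(x,y,t,p)$, and the coefficient of $p_1^2$ gives $\epsilon=\frac32$. Then $\nabla Z=0$, so $Z=0$. Expanding $p(2D\rho+\rho^2+3u)$ gives $Y=Q$. Thus $F=v_y+DQ$.

*(c) $\rho$ has order 0 or is independent of $w$.* Equation (A13) with $j=1$ gives $\epsilon=0$. Differentiating (A11) in $w_2$ gives
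$$D\rho_w+2\rho\rho_w+\rho=0 .$$
So $\rho_{ww}=0$ and $\rho_w(2\rho_w+1)=0$. Either $\rho=-\frac12(w-v)$ for some $v(x,y,t)$, or $\rho=0$. In the first case (A11) reads $F=v_y+DQ$.

*(d) The $t$-equation when $F=v_y+DQ$.* In (b) and (c) we have $\epsilon\in\{0,\frac32\}$, but $v$ is still arbitrary. Put $R=5D_yQ-N[w]+N[v]$. Since $\mathcal E[w]-\mathcal E[v]=D(p_t-R)$, we have
$$p_t=R+r(x,y,t),\qquad r_x=-\mathcal E[v].$$

Let $\Gamma=D_tDQ-D_yR$, computed with $p_t=R$. Time derivatives of $v$ enter $\Gamma$ only through $3D(pv_{xt})$. So $\Gamma-3D(p\,\mathcal E[v])$ contains only $x$- and $y$-derivatives of $v$. By the result quoted after (5), it vanishes whenever $v$ solves (2).

Solutions of (2) have arbitrary finite $(x,y)$-jets at a point. Indeed, (2) can be solved for $v_{xt}$, so formal solutions with any such jet exist, and the Cauchy–Kovalevskaya theorem in $x$ realizes their finite jets. Hence $\Gamma=3D(p\,\mathcal E[v])$ identically.

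The compatibility condition for $p_t=R+r$ is therefore
$$3D(p\,\mathcal E[v])+D\big(Q_*(r)\big)-r_y=0 .$$
Its part of degree two in $p$ is $\frac34D(p^2r)$. So $r=0$ and $\mathcal E[v]=0$. This gives (B6) and (C4).

*(e) $\rho=0$ and $\epsilon=0$.* Now $F=w_3+f(x,y,t,w,w_1)$ with $f_{w_1}=3(\zeta+w_1)$. Differentiating (A12) in $w_3$ gives $D\zeta_{w_1}=0$, so
$$\zeta=\xi(y,t)w_1+g(x,y,t,w).$$
Differentiating (A12) in $w_2$ gives $Dg_w=(\xi-1)\zeta$, that is,
$$g_{ww}=\xi(\xi-1),\qquad g_{wx}=(\xi-1)g .$$

Suppose $\xi\ne1$. Then $0=g_{wwx}=(\xi-1)g_w$, so $g=0$ and $\xi=0$. Hence $F=K_{3/2}+f_0(x,y,t,w)$. By Lemma 2, $f_0=ex+h$ with $e,h$ depending on $y,t$. Substitution (A7) with $b_y=3e$ and a suitable $\gamma$ removes $f_0$. Lemma 3 gives (B3).

Suppose $\xi=1$. Then $g=g^{(1)}(y,t)w+g^{(0)}(x,y,t)$ and $f=3w_1\zeta+f_0(x,y,t,w)$. Equation (A12) reduces to
$$Df_0+g^{(1)}f+g^{(1)}_yw+g^{(0)}_y=g^{(0)}_{xxx}.$$
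The coefficient of $w_1^2$ gives $g^{(1)}=0$, and then $f_{0,w}=0$. So there is a function $v(x,y,t)$ with $g^{(0)}=-2v_1$ and $f_0=2(v_y-v_3)$. With $p=w-v$, the $y$-equation becomes
$$p_y-K_3[p]=v_y-K_3[v]=:\Delta(x,y,t).$$

Since $D_yF\sim-6p_2\Delta$, we have $\Delta_{xx}=0$. Apply (A7), giving half of $\frac13bx+\gamma$ to each of $p$ and $v$. This changes $\Delta$ by $-\frac16b_yx-\frac12\gamma_y+\frac1{12}b^2$, so we can arrange $\Delta=0$. By (A6),
$$p_t=9L_3[p]+\Sigma_0[p]+r,\qquad v_t=9L_3[v]+\Sigma_0[v]+\bar r,$$
where $r,\bar r$ depend on $X,y,t$ and $(r+\bar r)_X=-\frac13\theta_y+\frac53b_{yy}X$.

Condition (A9) for $p$ gives $b_{yy}=0$, $r_X=-\frac16\theta_y$ and $r_y=0$. Hence $\theta_{yy}=0$. Replacement (A10) preserves both KdV equations, so as in Lemma 3 we can arrange $\theta=0$. Then $r=r(t)$ and $\bar r_X=0$, and (A9) for $v$ gives $\bar r_y=0$. Adding suitable functions of $t$ to $p$ and $v$ removes $r$ and $\bar r$. Finally, (A8) gives (B4).

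All cases are now covered, and Cases 2 and 3 occur only for $\epsilon\in\{0,\frac32\}$.

It remains to separate the types. The transformations (4) preserve whether $F$ has order three. For order three they also preserve $F_{w_3}$, the order of $F_{w_2}$ and whether it vanishes, and, when it vanishes, $F_{w_1w_1}$. These data distinguish the types in each list. ∎

### 6. Proof of Theorem 4

Let $\Phi$ be a superposition law, and let $\epsilon\neq 0$. Take any two components $p=p^{(1)}$ and $s=p^{(2)}$, with flows $(F^{(1)},G^{(1)})$ and $(F^{(2)},G^{(2)})$. We first show that $\Phi_{ps}=0$.

Varying $p$ alone shows that the operators
$$A=\Phi_pF^{(1)}_*\Phi_p^{-1}+D_y\ln\Phi_p,\qquad B=\Phi_pG^{(1)}_*\Phi_p^{-1}+D_t\ln\Phi_p$$
satisfy (A1) and (A2) with $w=\Phi$. Suppose $\kappa=\Phi_{ps}/\Phi_p\ne0$. Conjugation by $\Phi_p$ adds $-j\,e\,D\ln\Phi_p$ to the second coefficient of an operator $eD^j+\cdots$, and $\partial_{s_1}D\ln\Phi_p=\kappa$.

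Let $m$ be the order of $F^{(1)}$ and $a=F^{(1)}_{p_m}$. Differentiate the second coefficient of (A2) with respect to $s_1$. The result is
$$\begin{aligned}
5\kappa&=0&&(m\le2),\\
5(5a^2+5a-1)\kappa&=3a(10a+5)\kappa&&(m=3),\\
5(2m-1)a^2\kappa&=10ma^2\kappa&&(m\ge4).
\end{aligned}$$
Hence $m=3$ and $a=1$. By symmetry the same holds for $F^{(2)}$.

Put $\rho^{(1)}=-\frac13F^{(1)}_{p_2}$ and $\rho^{(2)}=-\frac13F^{(2)}_{s_2}$. By Lemma 4, $\rho=\rho^{(1)}+D\ln\Phi_p$ satisfies (A11). Differentiating (A11) with respect to $s_3$ gives
$$-3\kappa\rho^{(2)}=3D\kappa+3\rho\kappa+\epsilon\Phi_s,$$
or equivalently
$$3D\Phi_{ps}+3\big(\rho^{(1)}+\rho^{(2)}\big)\Phi_{ps}+\epsilon\Phi_p\Phi_s=0 .$$
Since $\Phi_{ps}\neq0$, the function $\rho^{(1)}$ has order at most one and is affine in $p_1$.

A change of variable $p\mapsto\phi(x,y,t,p)$ adds $D\ln\phi_p$ to $\rho^{(1)}$. We may therefore assume that $\rho^{(1)}$ depends only on $x,y,t,p$. Differentiating (A11) with respect to $p_3$ then gives, in the same way,
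$$3D\Phi_{pp}+6\rho^{(1)}\Phi_{pp}+\epsilon\Phi_p^2=0 .$$
The coefficients of the first derivatives show that $\Phi_{pp}$ depends only on $x,y,t$. So $\epsilon\Phi_p^2$ is independent of $s$, which contradicts $\Phi_{ps}\ne0$.

All mixed derivatives of $\Phi$ thus vanish. After a point change of each component, $\Phi=\sum_ip^{(i)}$. The terms of $\mathcal E[\Phi]$ involving both $p$ and $s$ are
$$15D\left\{s_1\big(p_3-F^{(1)}\big)+p_1\big(s_3-F^{(2)}\big)+\epsilon p_2s_2\right\},$$
together with terms of $15D(u^3)$, which contain only first and second derivatives. Applying $\partial_{p_4}\partial_{s_2}$, $\partial_{p_4}\partial_{s_1}$ and $\partial_{p_3}\partial_{s_2}$ to $\mathcal E[\Phi]=0$ gives, in turn,
$$F^{(1)}_{p_4}=0,\qquad F^{(1)}_{p_3}=1,\qquad F^{(1)}_{p_3}=1+\epsilon .$$
This contradicts $\epsilon\ne0$. ∎
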